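\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\parskip=\medskipamount

\begin{document}
\title{Thin closed Teichm\"uller geodesics from flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hamenst\"adt's theorem that no compact subset
of the moduli space of a surface of genus $g$ with $m$ punctures meets
all closed Teichm\"uller geodesics if $3g-3+m\geq 4$. The geodesics
come from explicit automorphisms of a torus, and the proof works in the
optimal range $3g-3+m\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an oriented surface $S$ of genus $g\geq 0$ with $m\geq 0$
punctures, and assume that it is \emph{nonexceptional}, that is,
$3g-3+m\geq 2$. Its \emph{Teichm\"uller space} $\mathcal{T}(S)$
parametrizes the marked Riemann surfaces of this type. Forgetting the
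marking gives the \emph{moduli space} ${\rm Mod}(S)$, the quotient of
$\mathcal{T}(S)$ by the mapping class group. The \emph{Teichm\"uller
metric} descends to this noncompact orbifold, and its closed geodesics
are the projections of the axes of pseudo-Anosov mapping classes.

A cusp of a hyperbolic surface contains no closed geodesic.
Hamenst\"adt \cite{H05} proved that the end of ${\rm Mod}(S)$ behaves
differently if $3g-3+m\geq 4$, and she expected the same for all
nonexceptional surfaces. We prove her theorem in this larger range.

\bigskip

{\bf Theorem:} {\it Let $3g-3+m\geq 2$ and let $K\subset{\rm Mod}(S)$
be compact. Then ${\rm Mod}(S)-K$ contains a closed Teichm\"uller
geodesic.}

\bigskip

The proof in \cite{H05} composes pseudo-Anosov maps of subsurfaces and
uses splitting sequences of train tracks to show that the product is
pseudo-Anosov and to locate its axis. Later work counts such geodesics.
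Upper bounds are proved in \cite{EM11,EMR19}. For closed surfaces,
\cite{EM11} also states an exponential lower bound, attributed to Rafi
and Hamenst\"adt. Such a bound is proved in \cite{H23} for strata with
$3g-3+m\geq 5$, again with train tracks. We only address existence.

Our geodesics are given explicitly, and the proof is a comparison of
two lengths. We write down a flat torus of area about $k^2$ with an
Anosov automorphism of dilatation about $k$ which fixes both endpoints
of a segment of length $\sqrt 2$. During one full period of the
Teichm\"uller flow, this segment is never longer than about $\sqrt k$.
This is negligible compared with the square root of the area. Dividing
by $\pm 1$ and, in positive genus, passing to a double cover turns the
segment into an essential curve on $S$.

Transferring Anosov maps through branched covers is classical (see
Section 14.1 of \cite{FM12}). Covers of a torus branched at the ends of
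a slit were used by Cheung \cite{C04}, among others, to study divergent
rays. Detecting the thin part by flat lengths, on time intervals which
cover the geodesic, is the strategy of both \cite{H05} and Cheung and
Masur \cite{CM06}; compare also the remark on short saddle connections
along closed geodesics in the introduction of \cite{EMR19}. What we add
is an example in which a single segment suffices for a whole period.

Section 2 recalls standard facts on flat metrics. Section 3 contains
the construction and the proof of the Theorem.

\section{The bundle of quadratic differentials}

Everything in this section is well known; general references are
\cite{FM12,Hu06}.

We represent a point of ${\rm Mod}(S)$ by a closed Riemann surface $X$
of genus $g$ with a set $P\subset X$ of $m$ punctures. A simple closed
curve in $X-P$ is \emph{essential} if it does not bound a disc in $X$
containing at most one puncture. A \emph{quadratic differential} $q$ on
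$(X,P)$ is always nonzero and meromorphic, with all poles simple and
contained in $P$. Away from its zeros and poles there are \emph{flat
charts} $z$, with values in $\mathbb{C}=\mathbb{R}^2$, in which
$q=dz^2$. They are unique up to $z\mapsto\pm z+b$ and define a singular
euclidean metric $|q|$ of finite area.

Composing the flat charts with
\[a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}\]
gives a new complex structure and a quadratic differential $\Phi^tq$ of
the same area. By Teichm\"uller's theorem, these complex structures
trace out a unit speed geodesic in $\mathcal{T}(S)$. We denote its
projection to ${\rm Mod}(S)$ by $\gamma_q$.

Suppose that a homeomorphism $F$ of $(X,P)$ has the form
$z\mapsto\pm a_Lz+b$ in the flat charts of $q$, where $L>0$. Then $F$
is pseudo-Anosov by definition. Since $a_ta_L=a_{t+L}$, it is an
isomorphism from $\Phi^{t+L}q$ to $\Phi^tq$ for every $t$. Thus
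$\gamma_q$ is a closed geodesic, with $L$ as a period.

The quadratic differentials of area one form a sphere bundle
$\mathcal{Q}^1(S)$ over $\mathcal{T}(S)$. If $q_i\to q$ in this bundle,
then the surfaces underlying the $q_i$ can be identified with the
surface $(X,P)$ underlying $q$ by diffeomorphisms so that the metric
tensors $|q_i|$ converge to $|q|$ locally uniformly on $X-P$.

Define the normalized \emph{flat systole} of $q$ by
\[s(q)=\inf_c\frac{{\rm length}_q(c)}{\sqrt{{\rm area}(q)}},\]
where $c$ runs through the essential simple closed curves. It does not
change if $q$ is rescaled. We include a proof of the following standard
fact.

\begin{lemma}\label{compact}
For every compact set $K\subset{\rm Mod}(S)$ there is a number
$\rho>0$ such that $s(q)\geq\rho$ for every quadratic differential $q$
on a surface in $K$.
\end{lemma}
\begin{proof}
Otherwise there are area one differentials $q_i$ on surfaces in $K$ and
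essential curves $c_i$ whose $q_i$-lengths tend to zero. The set $K$
lies in the image of a compact subset of $\mathcal{T}(S)$. After
choosing markings and a subsequence, we may therefore assume that $q_i$
converges in $\mathcal{Q}^1(S)$ to a differential $q$ on $(X,P)$.
Identify the surfaces as above.

Each point of $X$ has closed disc neighborhoods $U,V$, with
$U\subset{\rm int}\,V$, such that $V$ contains at most one puncture and
the compact annulus $V-{\rm int}\,U$ contains no puncture and no zero
of $q$. Choose finitely many such pairs so that the discs $U$ cover
$X$. There is a number $\delta>0$ such that every path crossing one of
these annuli has $q$-length at least $2\delta$, and hence $q_i$-length
at least $\delta$ for large $i$. But $c_i$ meets one of the discs $U$
and, being essential, it leaves the corresponding disc $V$. So its
length is at least $\delta$, a contradiction.
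\end{proof}

\section{Closed geodesics with small flat systole}

Fix an integer $k>4g+2m$ and define $L>0$ by $e^L+e^{-L}=k+2$. Put
\[D=a_L,\qquad p=(1,1),\qquad u=kp,\qquad v=Dp-p,\qquad
\Lambda=\mathbb{Z}u+\mathbb{Z}v.\]
The first lemma contains all the estimates we need.

\begin{lemma}\label{torus}
The group $\Lambda$ is a lattice of covolume at least $k^2$, and
$D\Lambda=\Lambda$. Moreover, $|a_tp|\leq\sqrt{k+2}$ whenever
$|t|\leq L/2$.
\end{lemma}
\begin{proof}
We have
\[|\det(u,v)|=k\,|\det(p,Dp)|=k(e^L-e^{-L})=k\sqrt{k^2+4k}\geq k^2.\]
From $Dp=p+v$ and $D^2=(k+2)D-I$ we get
\[Du=u+kv,\qquad Dv=(k+1)Dp-p=u+(k+1)v.\]
Since $\det D=1$, this gives $D\Lambda=\Lambda$. Finally, if
$|t|\leq L/2$ then
\[|a_tp|^2=e^{2t}+e^{-2t}\leq e^L+e^{-L}=k+2.\qedhere\]
\end{proof}

The quotient $Y$ of the torus $\mathbb{C}/\Lambda$ by $z\mapsto -z$ is
a sphere. The differential $dz^2$ descends to a differential $q_0$ on
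$Y$ of area at least $k^2/2$. Its poles are simple and form the image
$C$ of $\frac12\Lambda$, a set of four points. The linear map $D$
induces a homeomorphism $f$ of $Y$ which preserves $C$. Since
$Dp-p\in\Lambda$, it fixes the image $y_j$ of $jp$ for every integer
$j$.

The vector $kp$ is primitive in $\Lambda$, so $rp\in\Lambda$ if and
only if $r\in k\mathbb{Z}$. Hence the segment
$\{rp\mid 0\leq r<k/2\}$ maps injectively to $Y$, and its image meets
$C$ only in $y_0$. In particular, the points $y_1,\dots,y_{2g+m}$ are
distinct and lie outside $C$. Let $\sigma\subset Y$ be the image of the
segment $[0,p]$. It is an embedded arc from $y_0$ to $y_1$ whose
interior avoids these points and $C$.

The next lemma adjusts the topological type.

\begin{lemma}\label{cover}
There are a closed Riemann surface $X$ of genus $g$, a set $P\subset X$
of $m$ points and a holomorphic map $\pi:X\to Y$ of degree
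$d\in\{1,2\}$ such that the following hold.
\begin{enumerate}
\item $q=\pi^*q_0$ is a quadratic differential on $(X,P)$.
\item $f$ lifts to a homeomorphism $F$ of $(X,P)$.
\item The boundary curves of a small regular neighborhood of
$\pi^{-1}(\sigma)$ are essential.
\end{enumerate}
\end{lemma}
\begin{proof}
If $g=0$ then $m\geq 5$. Take $X=Y$, $\pi={\rm id}$ and
$P=C\cup\{y_1,\dots,y_{m-4}\}$. Then (1) and (2) are clear, and the
curve in (3) separates $y_0,y_1$ from the other $m-2\geq 3$ punctures.

If $g\geq 1$, let $\pi:X\to Y$ be the double cover branched over the
$2g+2$ points of
\[B=C\cup\{y_j\mid 1\leq j\leq 2g-2\}.\]
Then $X$ has genus $g$, and $q$ is holomorphic because $C\subset B$.
Let $P$ consist of both preimages of each $y_j$ with
$2g-2<j\leq 2g-2+\lfloor m/2\rfloor$, together with the single preimage
of $y_0$ if $m$ is odd. The cover is defined by the homomorphism
$H_1(Y-B)\to\mathbb{Z}/2\mathbb{Z}$ which sends a small loop around
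each point of $B$ to $1$. Since $f$ permutes $B$, it preserves this
homomorphism and has a lift $F$. As $P$ is the full preimage of a set
of fixed points of $f$, we have $F(P)=P$. This proves (1) and (2).

If $g=1$ then $m\geq 2$, and $\pi^{-1}(\sigma)$ is an arc joining the
two punctures over $y_1$. The curve in (3) then has at least two
punctures on one side and genus one on the other. If $g\geq 2$ then
both endpoints of $\sigma$ lie in $B$, so $\pi^{-1}(\sigma)$ is a
simple closed curve. Its complement is connected, being a double cover
of the disc $Y-\sigma$ with at least one branch point. Thus the curves
in (3) are nonseparating. In both cases (3) follows.
\end{proof}

The Theorem is a consequence of the following estimate.

\begin{proposition}\label{main}
For the differential $q$ of Lemma \ref{cover}, the geodesic $\gamma_q$
is closed, and
\[s(\Phi^tq)\leq\frac{4\sqrt{k+2}}{k}\qquad
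\text{for all }t\in\mathbb{R}.\]
In particular, $\gamma_q$ is disjoint from any given compact set
$K\subset{\rm Mod}(S)$ once $k$ is large enough.
\end{proposition}
\begin{proof}
In the flat charts of $q$, the map $F$ has the form
$z\mapsto\pm a_Lz+b$. Hence $\gamma_q$ is closed and
$s(\Phi^{t+L}q)=s(\Phi^tq)$, so we may assume that $|t|\leq L/2$.

By Lemma \ref{torus}, the area of $\Phi^tq$ is at least $dk^2/2$, and
the $\Phi^tq$-length of $\pi^{-1}(\sigma)$ is
$d\,|a_tp|\leq d\sqrt{k+2}$. As $r\to 0$, the total length of the
boundary of the $r$-neighborhood of $\pi^{-1}(\sigma)$ tends to twice
the length of $\pi^{-1}(\sigma)$. The boundary curves are essential by
Lemma \ref{cover}, and therefore
\[s(\Phi^tq)\leq\frac{2d\sqrt{k+2}}{\sqrt{dk^2/2}}
\leq\frac{4\sqrt{k+2}}{k}.\]
For large $k$, this is smaller than the number $\rho$ which Lemma
\ref{compact} assigns to $K$. Then no point of $\gamma_q$ lies in $K$.
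\end{proof}

\bigskip

{\bf Remark:} 1) The curve used in the proof is short in the flat
metric for a whole period. We do not claim this for its hyperbolic
length, and Lemma \ref{compact} does not require it.

2) The Theorem fails for $3g-3+m=1$, as noted for the once punctured
torus in \cite{H23}. In this case ${\rm Mod}(S)$ is the modular
surface, up to scale. No complete geodesic of the hyperbolic plane is
contained in a horoball, so every closed geodesic meets the compact
complement of a small neighborhood of the cusp.

\end{document}
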